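\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\ad}{ad}
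\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Wedge domains and pairs of Euler elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neeb and \'Olafsson proved that, on an extendable compactly causal symmetric
space $G/H$, the positivity domain, the KMS wedge domain and the polar wedge
domain of a modular flow are equal. We give a short, self-contained proof of
this theorem in its full generality. It uses neither Lie semigroups nor
structure theory. Each point of $G/H$ determines two Euler elements, and
these generate a quotient of the Onsager algebra. This allows us to transfer
explicit formulas from $\fsl_2(\R)$ to the Lie algebra of~$G$. They provide
the polar coordinates of the point and the analytic continuation of its orbit.
\end{abstract}

\tableofcontents

\section{Introduction}

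Let $M=G/H$ be a symmetric space, where $G$ is a connected Lie group with an
involutive automorphism $\tau$ and $H\subseteq G^\tau$ is an open subgroup.
Write $\g=\fh\oplus\fq$ for the eigenspace decomposition of $\tau$. For
Algebraic Quantum Field Theory on $M$ one needs a substitute for the Rindler
wedge in Minkowski space. That wedge can be recovered from its boost flow in
three ways: the flow is future timelike on it, its orbits continue
analytically into the forward tube, and it is swept out by rays starting in
the fixed point set. Neeb and \'Olafsson \cite{NO23} carried all three
descriptions over to compactly causal symmetric spaces. We work under the
following assumptions.
\begin{itemize}
\item[(A1)] $C\subseteq\fq$ is a pointed generating $\Ad(H)$-invariant closed
convex cone, and $\Spec(\ad y)\subseteq i\R$ for $y\in C$.
\item[(A2)] $h\in\fh$ is an {\it Euler element}: $\ad h$ is non-zero and
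diagonalizable with eigenvalues in $\{-1,0,1\}$. It defines the involutive
automorphism $\tau_h:=e^{\pi i\ad h}$ of $\g$.
\item[(A3)] $C=C_\g\cap\fq$ for an $\Ad(G)$-invariant closed convex cone
$C_\g\subseteq\g$ with $\tau_h(C_\g)=-C_\g$.
\item[(A4)] The universal complexification $\eta_G\colon G\to G_\C$ has
discrete kernel.
\end{itemize}
These follow from the hypotheses of \cite[Thm.~6.5]{NO23}, since the
spectral condition passes from the interior $C^0$ to $C$ by continuity.
Note that $\g$ need not be reductive and $H$ need not be connected.

The {\it modular flow} is $\alpha_t(m):=\exp(th).m$. Let $X_h^M$ be its
generator and $M^\alpha$ its fixed point set, and put
$C_{gH}:=g.C\subseteq T_{gH}(M)$. The three domains are as follows
(\cite[\S4]{NO23}).
\begin{itemize}
\item The {\it positivity domain} is
$W_M^+(h):=\{m\in M\colon X_h^M(m)\in C_m^0\}$.
\item The {\it KMS wedge domain} $W_M^{\rm KMS}(h)$ consists of all $m$ whose
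orbit map $t\mapsto\alpha_t(m)$ has a continuous extension
$\R\cup\cS_\pi\to G\times_H iC$ which maps the strip
$\cS_\pi:=\R+i(0,\pi)$ holomorphically into the {\it tube domain}
$\cT_M:=G\times_H iC^0$. Here $M$ is identified with $G\times_H\{0\}$. The
complex structure of $\cT_M$ is recalled in Subsection~\ref{subsec:tube}.
\item The {\it polar wedge domain} is
\[ W_M(h):=\bigcup_{m\in M^\alpha}\Exp_m\big((C_m^c)^0\big),\qquad
C_m^c:=C_m\cap T_m(M)_1-C_m\cap T_m(M)_{-1}. \]
Here $T_m(M)_{\pm1}$ are eigenspaces of the generator of the linearized
flow, and the interior of $C_m^c$ is taken in their sum.
\end{itemize}
The main geometric theorem of \cite{NO23} is the equality
\begin{equation}\label{eq:main}
W_M(h)=W_M^+(h)=W_M^{\rm KMS}(h).
\end{equation}
We prove it under (A1)--(A4) in Theorem~\ref{thm:main}.

The proof in \cite{NO23} begins with spaces of group type. There it rests on
two theorems of Neeb on semigroups in $3$-graded Lie groups
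(\cite[Thms.~2.16, 2.21]{Ne22}), which in turn use Levi decompositions and
Lawson's Theorem on Olshanski semigroups (\cite{La94}). The general case is
reached by mapping $M$ into $G$, determining the connected components of the
fixed point set of an involution on an Olshanski semigroup, and passing to
coverings. We know of no other proof of the general statement. A recent
survey of the subject is \cite{Ne25}, and \cite{Ne26} studies positivity
domains of spaces that embed into causal flag manifolds.

Our proof replaces all of these steps by a computation at a single point
$gH$. We look at the two Euler elements $k_1=\Ad(g)^{-1}h$ and
$k_0=\tau(k_1)$. Since $(\ad k_j)^3=\ad k_j$, they satisfy the Dolan--Grady
relations (\cite{DG82}), so they generate a quotient of the Onsager algebra
(\cite{On44}). This is an algebra of $\fsl_2(\R)$-valued functions of one
variable $r$. Compact causality lets us admit smooth functions of $r$ as
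coefficients. Formulas for the point of $2$-dimensional anti-de Sitter space
at distance $r$ from the edge of the wedge then become formulas for~$gH$.
In this sense \eqref{eq:main} reduces to the simplest case of the example in
\cite[\S11]{NO23}.

The facts on the Onsager algebra that we need are known. That the
Dolan--Grady relations imply Onsager's relations is due to Perk, Davies and
Roan (\cite{Pe89,Da91,Ro91}; see \cite{EC12} for a detailed account). The
realization by $\fsl_2$-valued functions is Roan's, the description as a free
module of rank $3$ appears in Elduque's work \cite{El07}, and quotients by
polynomial ideals were studied by Date and Roan (\cite{DR00}). The closest
result on Euler elements that we know is that two mutually orthogonal ones in
a semisimple Lie algebra generate a copy of $\fsl_2(\R)$
(\cite{MN21,MNO25}). We prove everything we use, so the argument depends only
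on linear algebra, calculus and basic Lie theory.

\medskip
\noindent{\bf Structure of this paper:}
Section~\ref{sec:2} expresses the three definitions in terms of $\g$ and
contains the easy inclusion $W_M(h)\subseteq W_M^+(h)$.
Section~\ref{sec:3} constructs the homomorphism that transfers formulas from
$\fsl_2(\R)$ to $\g$. Section~\ref{sec:4} applies it to prove~\eqref{eq:main}.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item For an Euler element $k$ and an $\ad k$-invariant subspace
$V\subseteq\g$, the $j$-eigenspace of $\ad k$ in $V$ is $V_j(k)$, and
$V^{-\tau_k}=V_1(k)+V_{-1}(k)$.
\item We identify $T_{eH}(M)$ with $\fq$, so that $\Exp_{gH}(g.x)=g\exp(x)H$.
\item A dot over a letter denotes the derivative with respect to $t$.
\end{itemize}

\section{Wedge domains in terms of the Lie algebra}\label{sec:2}

In this section we put the three definitions into a form suited to
computation. For $g\in G$ we write
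\[ \Ad(g)^{-1}h=a(g)+b(g)\quad\text{with}\quad a(g)\in\fh,\ b(g)\in\fq. \]
Then $X_h^M(gH)=g.b(g)$, so that
\[ W_M^+(h)=\{gH\colon b(g)\in C^0\}\quad\text{and}\quad
M^\alpha=\{gH\colon b(g)=0\}. \]
If $h':=\Ad(g)^{-1}h\in\fh$ and $x\in\fq$, then
\begin{equation}\label{eq:ab}
a(g\exp x)=\cosh(\ad x)h',\qquad b(g\exp x)=-\sinh(\ad x)h'.
\end{equation}

\subsection{The polar wedge domain}

\begin{lem}\label{lem:polar}
The domain $W_M(h)$ consists of the points $g\exp(x)H$ with
\[ h':=\Ad(g)^{-1}h\in\fh,\qquad x\in\fq^{-\tau_{h'}},\qquad [h',x]\in C^0. \]
\end{lem}

\begin{proof}
Let $m=gH\in M^\alpha$ and $V:=\fq^{-\tau_{h'}}$. Identify $T_m(M)$ with $\fq$
by means of $g$, so that the linearized flow is $e^{t\ad h'}$. For $y\in C$
the components $y_{\pm1}=\lim_{t\to\infty}e^{-t}e^{\pm t\ad h'}y$ lie in $C$
(as in \cite[Rem.~2.3]{NO23}). Hence the involution $\ad h'|_V$ maps $C_m^c$
onto $C\cap V$. By (A3), $-\tau_{h'}=-\Ad(g)^{-1}\tau_h\Ad(g)$ preserves
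$C_\g$. It also preserves $\fq$, hence $C$. So $V$ meets $C^0$, namely in
$y-\tau_{h'}y$ for any $y\in C^0$. The interior of $C\cap V$ in $V$ is
therefore $C^0\cap V$.
\end{proof}

\begin{prop}\label{prop:easy}
$W_M(h)\subseteq W_M^+(h)$.
\end{prop}

\begin{proof}
For $g,h',x$ as in Lemma~\ref{lem:polar}, formula \eqref{eq:ab} gives
\[ b(g\exp x)=\int_0^1\cosh(s\ad x)[h',x]\,ds. \]
The integrand lies in $C_\g\cap\fq=C$ for all $s$ and in $C^0$ for small $s$.
So the integral lies in~$C^0$.
\end{proof}

\subsection{The tube domain}\label{subsec:tube}

By (A4), the Lie algebra of $G_\C$ is $\g_\C$. We extend $\tau$
holomorphically to $G_\C$ and consider the $G$-equivariant map
\[ E\colon G\times_H i\fq\to M_\C:=G_\C/G_\C^\tau,\qquad
[g,iy]\mapsto\eta_G(g)\exp(iy)G_\C^\tau. \]

\begin{lem}\label{lem:tube}
{\rm(a)} $E$ is a local diffeomorphism at every point of $G\times_H iC$.

\noindent{\rm(b)} Let $[g,iy]$ be a curve, with $g$ and $y$ depending smoothly
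on $t$. At a time when $\omega:=g^{-1}\dot g\in\fq$, the velocity of
$E([g,iy])$ equals the vector field on $M_\C$ generated by $ih$ if and only if
\begin{equation}\label{eq:ode}
\cos(\ad y)\,\omega=\sin(\ad y)\,a(g)\quad\text{and}\quad
\frac{\sin(\ad y)}{\ad y}\,\dot y=\cos(\ad y)\,b(g).
\end{equation}
\end{lem}

\begin{proof}
Put $Y:=\ad y$ and translate tangent vectors to the base point by
$(\eta_G(g)\exp(iy))^{-1}$. The velocity and the vector field become the
$\fq_\C$-components of
\[ e^{-iY}\omega+\frac{1-e^{-iY}}{iY}\,i\dot y\qquad\text{and}\qquad
ie^{-iY}\big(a(g)+b(g)\big). \]
Since $Y$ maps $\fh$ into $\fq$ and $\fq$ into $\fh$, these components are
\[ \cos(Y)\omega+i\,\frac{\sin Y}{Y}\,\dot y\qquad\text{and}\qquad
\sin(Y)a(g)+i\cos(Y)b(g). \]
This proves (b). The pairs $(\omega,\dot y)\in\fq\times\fq$ parametrize the
tangent space at $[g,iy]$. For $y\in C$, the operators $\cos Y$ and
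$\frac{\sin Y}{Y}$ are invertible by (A1), and (a) follows.
\end{proof}

The complex structure of $\cT_M$ is the one for which $E$ is holomorphic.
(In \cite{NO23}, $E$ is followed by the embedding
$sG_\C^\tau\mapsto s\tau(s)^{-1}$, which gives the same structure.)

\begin{defn}
An {\it imaginary orbit} of $m\in M$ is a continuous curve
$\gamma\colon[0,\pi)\to G\times_H i\fq$ with $\gamma(0)=m$ and
$E(\gamma(t))=\exp(ith).E(m)$ for all $t$.
\end{defn}

\begin{lem}\label{lem:kms}
A point $m$ lies in $W_M^{\rm KMS}(h)$ if and only if it has an imaginary
orbit $\gamma$ with $\gamma(t)\in\cT_M$ for $0<t<\pi$.
\end{lem}

\begin{proof}
Given $\gamma$, the map $s+it\mapsto\exp(sh).\gamma(t)$ is a continuous lift
of $z\mapsto\exp(zh).E(m)$, hence holomorphic on $\cS_\pi$. Conversely, if
$\beta$ extends the orbit map as required, then $E(\beta(z))$ and
$\exp(zh).E(m)$ agree on $\R$, hence on $\cS_\pi$. So we can take
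$\gamma(t)=\beta(it)$.
\end{proof}

\section{Pairs of Euler elements}\label{sec:3}

In this section we describe the Lie algebra generated by the Euler elements
$a(g)\pm b(g)$ in terms of $\fsl_2(\R)$-valued functions. Only
Proposition~\ref{prop:transfer} will be needed afterwards.

\subsection{Onsager's relations}

The next lemma is a case of the theorem of Perk, Davies and Roan. The step of
bracketing with $c_1$ is taken from the classical proofs. The involutions
$\tau_k$ make the remaining induction immediate.

\begin{lem}\label{lem:onsager}
For any two Euler elements $k_0,k_1\in\g$ there are sequences
$(k_n)_{n\in\Z}$, extending the given pair, and $(c_n)_{n\in\Z}$ in $\g$ with
\begin{equation}\label{eq:onsager}
[k_m,k_n]=c_{n-m},\qquad 2[k_n,c_j]=k_{n+j}-k_{n-j},\qquad [c_n,c_j]=0.
\end{equation}
\end{lem}

\begin{proof}
Put $T:=\tau_{k_1}\tau_{k_0}$ and define Euler elements $k_n$ by
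$k_{n+2}=Tk_n$. From $\tau_{k_{n+2}}=T\tau_{k_n}T^{-1}$ and
$\tau_{k_0}T^{-1}=\tau_{k_1}=T\tau_{k_0}$ we get $\tau_{k_n}=T^n\tau_{k_0}$.
Hence
\[ \tau_{k_n}(k_{n+j})=T^{-j}\tau_{k_{n+j}}(k_{n+j})=k_{n-j}. \]
Every Euler element $k$ satisfies $(\ad k)\tau_k=-\ad k$ and
$2(\ad k)^2=1-\tau_k$. For $c_j(n):=[k_n,k_{n+j}]$ this yields
\begin{equation}\label{eq:period}
c_j(n-j)=c_j(n)\quad\text{and}\quad 2[k_n,c_j(n)]=k_{n+j}-k_{n-j}.
\end{equation}
We claim that $c_j(n)$ is independent of $n$. By \eqref{eq:period} this holds
for $j=1$, and $c_0=0$. Suppose it holds for $j-1$ and $j\geq1$. The Jacobi
identity gives
\begin{align*}
2[c_j,c_1]&=[k_{n+1}-k_{n-1},k_{n+j}]+[k_n,k_{n+j+1}-k_{n+j-1}]\\
&=c_{j+1}(n)-c_{j+1}(n-1).
\end{align*}
So $n\mapsto c_{j+1}(n)$ is an arithmetic progression. It is periodic by
\eqref{eq:period}, hence constant. The claim for $j<0$ follows by
antisymmetry. This proves the first two relations. The third follows from
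them:
\[ 2[c_n,c_j]=[k_j-k_{-j},k_n]+[k_0,k_{n+j}-k_{n-j}]=0.\qedhere \]
\end{proof}

\subsection{The model}

We fix the basis
\[ \bh=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\bx=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\by=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix} \]
of $\fsl_2(\R)$. It satisfies
\begin{equation}\label{eq:sl2}
[\bh,\bx]=\by,\quad[\bh,\by]=\bx,\quad[\by,\bx]=\bh,\quad
e^{-u\ad\bx}\bh=\cosh(u)\bh+\sinh(u)\by.
\end{equation}
Let $\fL$ be the Lie algebra of smooth maps $f_0\bh+f_1\bx+f_2\by$ of a real
variable $r$, with $f_0$ even and $f_1,f_2$ odd, under the pointwise bracket.
It is a free module over the ring $\cF$ of even smooth functions, with basis
\[ \ba:=\cosh(r)\bh,\qquad\bb:=\sinh(r)\by,\qquad
\bw:=[\ba,\bb]=\sinh(r)\cosh(r)\bx. \]
Put $\ell:=\sinh^2r$. By \eqref{eq:sl2}, multiplication by $\ell$ is given by
\begin{equation}\label{eq:ell}
-(\ad\bb)^2\ \text{ on }\ \cF\ba+\cF\bw,\qquad
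(\ad\ba)^2-1\ \text{ on }\ \cF\bb.
\end{equation}
By the addition formulas, the elements
\[ \bk_n:=\cosh((2n-1)r)\bh+\sinh((2n-1)r)\by,\qquad\bc_j:=\sinh(2jr)\bx \]
satisfy \eqref{eq:onsager}, and the $\bk_n$ ($n\in\Z$) and $\bc_j$ ($j\geq1$)
form a basis of
\[ \fO:=\R[\ell]\ba\oplus\R[\ell]\bb\oplus\R[\ell]\bw. \]
This subalgebra of $\fL$ is the {\it Onsager algebra}. Note that
$\bk_0=\ba-\bb$ and $\bk_1=\ba+\bb$.

For $g\in G$ we apply Lemma~\ref{lem:onsager} to $k_1=a(g)+b(g)$ and
$k_0=\tau(k_1)=a(g)-b(g)$. Sending $\bk_n$ to $k_n$ and $\bc_j$ to $c_j$, we
obtain a homomorphism of Lie algebras
\[ \Phi_g\colon\fO\to\g\quad\text{with}\quad\Phi_g(\ba)=a(g),\quad
\Phi_g(\bb)=b(g). \]

\begin{lem}\label{lem:kernel}
Let $\chi_g$ be the characteristic polynomial of $-(\ad b(g))^2$ on $\g$.
Then $\Phi_g$ vanishes on $\chi_g(\ell)\fO$.
\end{lem}

\begin{proof}
By \eqref{eq:ell} and the Cayley--Hamilton Theorem, $\Phi_g$ vanishes on
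$\chi_g(\ell)(\R[\ell]\ba+\R[\ell]\bw)$. Again by \eqref{eq:ell}, it remains
to show that
\[ z(g):=\Phi_g(\chi_g(\ell)\bb)=\chi_g\big((\ad a(g))^2-1\big)\,b(g) \]
is zero. We know that $[a(g),z(g)]=\Phi_g(\chi_g(\ell)\bw)=0$.

First let $g=\exp x$ with $x\in\fq^{-\tau_h}$. By \eqref{eq:ab}, $\tau_h$
fixes $a(g)$ and maps $b(g)$ to $-b(g)$, so $z(g)\in\g^{-\tau_h}$. On this
space $\ad h$ is injective, and hence so is $\ad a(g)$ if $x$ is small. Thus
$z(\exp x)=0$ for small $x$. For $x_0\in\fq_0(h)$ and $x'\in\fh$ we have
\[ z(\exp x_0\,\exp x\,\exp x')=e^{-\ad x'}z(\exp x). \]
As $\g=\fq_0(h)\oplus\fq^{-\tau_h}\oplus\fh$, it follows that $z$ vanishes
near $e$. Since $z$ is real analytic and $G$ is connected, $z=0$.
\end{proof}

\subsection{Smooth coefficients}

\begin{prop}[Transfer from $\fsl_2(\R)$]\label{prop:transfer}
If $b(g)\in C$, then $\Phi_g$ extends to a homomorphism $\Phi\colon\fL\to\g$
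with the following properties:
\begin{itemize}
\item[\rm(a)] $\Phi(\cF\ba)\subseteq\fh$ and $\Phi(\cF\bb+\cF\bw)\subseteq\fq$.
\item[\rm(b)] If $\xi_t\in\fL$ is smooth in $(t,r)$, then $\Phi(\xi_t)$ is
smooth in $t$, with derivative $\Phi(\dot\xi_t)$.
\item[\rm(c)] $\Phi(F(\ad\xi)\zeta)=F(\ad\Phi(\xi))\Phi(\zeta)$ for
$\xi,\zeta\in\fL$ and $F\in\{\exp,\cos,\sin\}$.
\item[\rm(d)] If $f\in\cF$ is everywhere positive, then $\Phi(f\bb)\in C^0$ if
and only if $b(g)\in C^0$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\delta:=\chi_g(\ell)\in\cF$. By (A1), all roots of $\chi_g$ lie in
$[0,\infty)=\ell(\R)$. For $f\in\cF$ and $r_0\in\R$, the quotient
$(f-f(r_0))/(\ell-\ell(r_0))$ is again in $\cF$. Indeed, the denominator has
simple zeros at $\pm r_0$, or a double zero if $r_0=0$, and $f$ is even.
Dividing successively by the linear factors of $\chi_g$, we get
$\cF=\R[\ell]+\delta\cF$. Moreover $\R[\ell]\cap\delta\cF=\delta\R[\ell]$,
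because a rational function $P/\chi_g$ without poles on $[0,\infty)$ is a
polynomial. Hence $\fL/\delta\fL\cong\fO/\delta\fO$. By
Lemma~\ref{lem:kernel}, $\Phi_g$ therefore extends to a homomorphism $\Phi$
vanishing on $\delta\fL$.

\noindent(a) It suffices to consider coefficients in $\R[\ell]$, and for these
the assertion follows from \eqref{eq:ell}.

\noindent(b) If $\xi\in\fL$ vanishes to sufficiently high order at the
finitely many zeros of $\delta$, then $\xi\in\delta\fL$. So $\Phi(\xi)$ is a
linear function of finitely many derivatives of $\xi$ at these points.

\noindent(c) Extend $\Phi$ complex linearly and let $\xi,\zeta\in\fL_\C$. By
(b), $\Phi(e^{t\ad\xi}\zeta)$ and $e^{t\ad\Phi(\xi)}\Phi(\zeta)$ solve the
same linear initial value problem. This covers all three functions.

\noindent(d) Let $\zeta\in\cF\bb$ with $\Phi(\zeta)\in C^0$. We show that
$\Phi(f\zeta)\in C^0$. Replacing $f$ by $f+\delta^2$, which tends to infinity
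with $|r|$, and multiplying by a positive constant, we may assume that $f>1$.
Then $f=\cosh\psi$ with $\psi\in\cF$, and $f\zeta=\cosh(\ad(\psi\bh))\zeta$.
With $d:=\Phi(\psi\bh)\in\fh$, we obtain from (c)
\[ \Phi(f\zeta)=\tfrac12\big(e^{\ad d}+e^{-\ad d}\big)\Phi(\zeta)\in C^0. \]
Apply this to the pairs $(f,\bb)$ and $(1/f,f\bb)$.
\end{proof}

\section{Equality of the three wedge domains}\label{sec:4}

In this section we prove \eqref{eq:main}. Let $g\in G$ with $b(g)\in C$, and
let $\Phi$ be as in Proposition~\ref{prop:transfer}. By \eqref{eq:sl2} we have
$\Ad(g)^{-1}h=\Phi(\ba+\bb)=\Phi(e^{-r\ad\bx}\bh)$. For every odd smooth
function $u$ of $r$, Proposition~\ref{prop:transfer}(c) thus shows that
\begin{equation}\label{eq:gu}
g_u:=g\exp\Phi((u-r)\bx)\quad\text{satisfies}\quad
\Ad(g_u)^{-1}h=\Phi(\cosh(u)\bh)+\Phi(\sinh(u)\by).
\end{equation}
By Proposition~\ref{prop:transfer}(a), the two summands are $a(g_u)$ and
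$b(g_u)$.

\begin{prop}\label{prop:polar}
$W_M^+(h)\subseteq W_M(h)$.
\end{prop}

\begin{proof}
Let $b(g)\in C^0$ and take $u=0$ in \eqref{eq:gu}. Then $g=g_0\exp x$ with
$x:=\Phi(r\bx)\in\fq$, and $h':=\Ad(g_0)^{-1}h=\Phi(\bh)\in\fh$. By
\eqref{eq:sl2} and Proposition~\ref{prop:transfer}(d),
\[ [h',[h',x]]=x\quad\text{and}\quad
[h',x]=\Phi\Big(\frac{r}{\sinh r}\,\bb\Big)\in C^0. \]
So $gH\in W_M(h)$ by Lemma~\ref{lem:polar}.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $b(g)\in C$. Define smooth functions $u,v$ of $(t,r)\in\R^2$, both odd in
$r$, by
\[ \tanh u=\cos t\,\tanh r\quad\text{and}\quad\sinh v=\sin t\,\sinh r. \]
Then $\gamma_g(t):=[g_u,i\Phi(v\by)]$ is an imaginary orbit of $gH$. For each
$t\in(0,\pi)$, we have $\gamma_g(t)\in\cT_M$ if and only if $b(g)\in C^0$.
\end{lem}

\begin{proof}
At $t=0$ we have $u=r$ and $v=0$, so $\gamma_g(0)=gH$. The definitions imply
$\cosh u\cosh v=\cosh r$. Differentiating them, we then find
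\begin{equation}\label{eq:uv}
\dot u\cosh v=-\cosh u\sinh v\quad\text{and}\quad\dot v=\sinh u.
\end{equation}
We verify \eqref{eq:ode} for $g_u$ and $y:=\Phi(v\by)$. Images of multiples of
$\bx$ commute, so $\omega=\Phi(\dot u\bx)\in\fq$. Likewise $\dot y=\Phi(\dot
v\by)$ and $b(g_u)=\Phi(\sinh(u)\by)$ commute with $y$. The second equation in
\eqref{eq:ode} therefore follows from the second one in \eqref{eq:uv}. Further,
\eqref{eq:sl2} gives
\[ \cos(v\ad\by)\bx=\cosh(v)\bx\quad\text{and}\quad
\sin(v\ad\by)\bh=-\sinh(v)\bx. \]
With Proposition~\ref{prop:transfer}(c) and \eqref{eq:uv}, this yields the
first equation:
\[ \cos(\ad y)\omega=\Phi(\dot u\cosh(v)\bx)
=\Phi(-\cosh(u)\sinh(v)\bx)=\sin(\ad y)a(g_u). \]
By Lemma~\ref{lem:tube}(b), $E\circ\gamma_g$ is an integral curve of $ih$, so
$\gamma_g$ is an imaginary orbit. Finally, $v\by=\frac{v}{\sinh r}\bb$, and
$\frac{v}{\sinh r}\in\cF$ is everywhere positive for $0<t<\pi$. The last
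assertion now follows from Proposition~\ref{prop:transfer}(d).
\end{proof}

\begin{thm}[Neeb--\'Olafsson]\label{thm:main}
If $M=G/H$, $C$ and $h$ satisfy {\rm(A1)--(A4)}, then
\[ W_M(h)=W_M^+(h)=W_M^{\rm KMS}(h). \]
\end{thm}

\begin{proof}
The first equality is given by Propositions~\ref{prop:easy}
and~\ref{prop:polar}. Lemmas~\ref{lem:kms} and~\ref{lem:orbit} show that
$W_M^+(h)\subseteq W_M^{\rm KMS}(h)$.

Conversely, let $gH\in W_M^{\rm KMS}(h)$, and let $\gamma$ be an imaginary
orbit as in Lemma~\ref{lem:kms}. By Lemma~\ref{lem:tube}(a), $E$ is a local
diffeomorphism at each point $\gamma(t)$, so $\gamma$ is smooth on $[0,\pi)$.
For small $t\geq0$, write $\gamma(t)=[g\exp x(t),iy(t)]$ with smooth curves
$x(t)\in\fq$ and $y(t)\in C$ starting at $0$. At $t=0$ the second equation in
\eqref{eq:ode} reads $b(g)=\dot y(0)$. Thus
$b(g)=\lim_{t\to0+}y(t)/t\in C$, and $\gamma_g$ is defined. The set of
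$t\in[0,\pi)$ with $\gamma(t)=\gamma_g(t)$ is closed and contains $0$. It is
open because $E$ is injective near $\gamma(t)$. Hence
$\gamma_g(\pi/2)=\gamma(\pi/2)\in\cT_M$, and Lemma~\ref{lem:orbit} gives
$b(g)\in C^0$.
\end{proof}

\begin{rem}
(a) The curve $\gamma_g$ is smooth for all real $t$, and $\gamma_g(\pi)\in M$.
So $W_M^{\rm KMS}(h)$ does not change if the extension of the orbit map is
required to be continuous on the closed strip.

\noindent(b) Assumption (A3) was needed only for the inclusion
$W_M(h)\subseteq W_M^+(h)$. In particular, $W_M^+(h)=W_M^{\rm KMS}(h)$ holds
whether or not $C$ is extendable.

\noindent(c) The proof inverts the polar map explicitly. Since
$r\bx=\frac{r}{\sinh r\cosh r}\bw$, it follows from \eqref{eq:ell} that the
element $x$ in the proof of Proposition~\ref{prop:polar} is
\[ x=F(\ad b(g))\,[a(g),b(g)],\qquad
F(\lambda)=\frac{\arcsin\lambda}{\lambda\sqrt{1-\lambda^2}}, \]
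where $F$ is even and holomorphic near $i\R$.
\end{rem}

\end{document}
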